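\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large Better under every loss: an exact dominance threshold for fuzzy regression discontinuity and instrumental variables estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian model that underlies just-identified instrumental variables (IV) and fuzzy regression discontinuity (FRD) estimation, Fuller's estimator has stochastically smaller absolute error than the conventional ratio estimator, at every degree of endogeneity, if and only if the concentration parameter is at least four. Thus, once the expected first-stage $F$-statistic reaches five, it improves every quantile of the absolute error and the risk under every loss that increases with the absolute error. The same threshold governs the feasible $\lambda$-class FRD estimator under weak-identification asymptotics, with heteroskedastic and non-normal errors. With several instruments, Fuller's estimator dominates limited information maximum likelihood (LIML) in the same sense above a threshold that does not depend on their number. For any number of instruments, LIML is stochastically dominated under any positive lower bound on instrument strength, and cannot be dominated without one.
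\end{abstract}

\section{Introduction}

Fuzzy regression discontinuity (FRD) designs and instrumental variables (IV) regressions with one instrument identify a treatment effect as a reduced-form coefficient divided by a first-stage coefficient (Hahn et al., 2001). The conventional estimator is the ratio of the two estimates. It has no finite mean in the Gaussian IV model, and Lane (2025) proves the same for local-polynomial FRD estimators. Fuller (1977) restores moments in the IV model by adding a constant to the denominator of the limited information maximum likelihood (LIML) estimator, and Lane's $\lambda$-class carries this idea to FRD designs.

Whether the modified estimator is more accurate is a separate question. Any estimator with finite variance, even a constant, has lower mean squared error than the conventional estimator. Robust criteria are therefore needed, and the evidence on them comes mainly from simulations (Hahn et al., 2004) and from expansions in which instrument strength tends to infinity (Anderson et al., 1986). Lane (2025) finds that his estimator has weakly lower median absolute error in every design he simulates, and asks how $\lambda$ should be selected for a given criterion.

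I show that there is an exact ranking which does not depend on the criterion. Let $\mu^2$ be the concentration parameter. With one instrument and $\mu^2\geq4$, Fuller's estimator is strictly more likely than the conventional estimator to lie within $c$ of the truth, for every $c>0$ and every degree of endogeneity. For each $\mu^2\in(0,4)$ this ranking fails. The threshold corresponds to an expected first-stage $F$-statistic of five, half the usual rule of thumb. The result extends to Lane's feasible estimator, with his recommended tuning, under weak-identification asymptotics.

I also treat LIML with any number of instruments. Fuller's estimator with constant $a\leq1$ dominates LIML whenever $\mu^2\geq Ca$, for an absolute constant $C$, and it fails to do so when $\mu^2<4a$. My value of $C$ is far too large for numerical use, but it suffices to settle admissibility with respect to stochastic dominance: LIML is dominated on the parameter space $\{\mu>\mu_0\}$ if and only if $\mu_0>0$.

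The dominance criterion is due to Hwang (1985). The closest exact results for IV are those of Andrews and Mikusheva. Their 2022 paper shows non-constructively that GMM is inadmissible under convex loss when the target is bounded and identification strength is bounded above. Their 2026 paper constructs estimators that dominate two-stage least squares under squared error with at least three instruments; with one instrument that criterion is infinite. Andrews and Armstrong (2017) construct an unbiased estimator when the first-stage sign is known, and find numerically that it is less dispersed than the conventional estimator. In the other direction, Zaman (1981) and Chamberlain (2007) establish optimality properties of maximum likelihood under particular bounded losses, for a reciprocal mean and for the IV model respectively. To my knowledge, no earlier result dominates the conventional estimator or LIML under all monotone losses at once.

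Section \ref{sec model} sets out the model and the criterion. Section \ref{sec dominance} gives the dominance and admissibility theorems, and Section \ref{sec frd} applies them to FRD designs. Proofs and supporting lemmas are in the Appendix.

\section{Model and the ranking problem}\label{sec model}

Let $\hat\tau^D,\hat\tau^Y\in\mbR^k$ be the first-stage and reduced-form coefficients on $k$ orthonormalized instruments. Suppose they are jointly normal, with means $\tau^D\neq0$ and $\tau\tau^D$ and known covariance $\Sigma\otimes I_k$, where $\Sigma$ is a positive-definite $2\times2$ matrix. The scalar $\tau$ is the effect of interest. This model is exact under normal errors with known covariance, and it is the weak-instrument limit of Staiger and Stock (1997). For $k=1$ the covariance is unrestricted, so heteroskedasticity and clustering are covered. For $k\geq2$ the Kronecker form corresponds to homoskedasticity.

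Put $\tau_*=\Sigma_{DY}/\Sigma_{DD}$ and $\sigma=(\det\Sigma)^{1/2}/\Sigma_{DD}$. The standardized statistics $\xi=\Sigma_{DD}^{-1/2}\hat\tau^D$ and $\eta=\Sigma_{DD}^{-1/2}(\hat\tau^Y-\tau_*\hat\tau^D)/\sigma$ are independent, with
\begin{equation}\label{eq model}
\xi\sim N(\pi,I_k),\qquad \eta\sim N(\beta\pi,I_k),
\end{equation}
where $\pi=\Sigma_{DD}^{-1/2}\tau^D$ and $\tau=\tau_*+\sigma\beta$. Estimating $\tau$ is thus equivalent to estimating $\beta$. Instrument strength is $\mu=\|\pi\|$, and $F=\|\xi\|^2/k$ has mean $1+\mu^2/k$. The correlation between the structural and first-stage errors is $-\beta/\sqrt{1+\beta^2}$, so $\beta\in\mbR$ also indexes endogeneity.

\subsection{The estimators and stochastic dominance}

Let $\ell$ be the smallest eigenvalue of the $2\times2$ matrix $S=(\xi,\eta)'(\xi,\eta)$. Fuller's estimator with constant $a\geq0$ and known covariance is
\begin{equation}\label{eq fuller}
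\hat\beta_a=\frac{\xi'\eta}{\xi'\xi-\ell+a}.
\end{equation}
The standard choice is $a=1$, and $\hat\beta_0$ is LIML. If $k=1$, then $\ell=0$, $\hat\beta_0=\eta/\xi$ is the conventional estimator, and $\hat\beta_1=\hat\beta_0F/(F+1)$. In the original units, for $k=1$,
\begin{equation}\label{eq original}
\tau_*+\sigma\hat\beta_a=\frac{\hat\tau^D\hat\tau^Y+a\Sigma_{DY}}{(\hat\tau^D)^2+a\Sigma_{DD}}.
\end{equation}

\begin{defi}\label{def dominance}
An estimator $\tilde\beta$ dominates $\hat\beta$ at strength $\mu>0$ if
\[
\mbP\{|\tilde\beta-\beta|\leq c\}\geq\mbP\{|\hat\beta-\beta|\leq c\}
\]
for all $c>0$, all $\beta\in\mbR$ and all $\pi$ with $\|\pi\|=\mu$. Dominance is strict if every one of these inequalities is strict.
\end{defi}

\section{Dominance of the conventional estimator}\label{sec dominance}

\begin{theorem}\label{thm sharp}
Let $k=1$ and $\mu>0$. Then $\hat\beta_1$ dominates $\hat\beta_0$ at strength $\mu$ if and only if $\mu^2\geq4$. In that case dominance is strict.
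\end{theorem}

Both absolute errors have continuous distributions, so the following is immediate.

\begin{corol}
Let $k=1$, $\mu^2\geq4$ and $\beta\in\mbR$. Every quantile of $|\hat\beta_1-\beta|$ of order in $(0,1)$ is strictly below the same quantile of $|\hat\beta_0-\beta|$. Further, $\mbE[\mathcal L(|\hat\beta_1-\beta|)]\leq\mbE[\mathcal L(|\hat\beta_0-\beta|)]$ for every nondecreasing $\mathcal L:[0,\infty)\to[0,\infty)$.
\end{corol}

Fuller's estimator shrinks toward $\beta=0$, and shrinkage usually has a cost when the truth is far from the target. Theorem \ref{thm sharp} places no bound on that distance. The limit $\beta\to\infty$ shows where the threshold comes from. There $\hat\beta_1/\beta\to\pi\xi/(\xi^2+1)\leq\mu/2$, so for $\mu<2$ the estimator cannot reach the truth.

The differences on either side of the threshold can be large. In the same limit with $\mu^2=4$, the probability of an error below $0.1\beta$ is about $0.26$ for $\hat\beta_1$ and $0.16$ for $\hat\beta_0$. With $\mu^2=1$, the probability of an error below $0.55\beta$ is about $0.37$ for $\hat\beta_1$ and $0.53$ for $\hat\beta_0$. Even the ranking by median absolute error can therefore reverse when the instrument is very weak.

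The proof of sufficiency conditions on the statistic that is sufficient for $\pi$ at the true $\beta$, as Moreira (2003) does for testing. The conditional advantage of $\hat\beta_1$ changes sign only once as a function of the size of this statistic. A monotone likelihood ratio argument of the kind in Karlin and Rubin (1956) then reduces the problem to $\mu=2$. There, $\beta$ and $c$ can both be eliminated, which leaves an inequality in one variable.

\subsection{Several instruments and the admissibility of LIML}

\begin{theorem}\label{thm liml}
There is an absolute constant $C<\infty$ such that the following hold for every $k\geq1$.
(i) If $0<a\leq1$ and $\mu^2\geq Ca$, then $\hat\beta_a$ strictly dominates $\hat\beta_0$ at strength $\mu$.
(ii) Dominance fails if $0<\mu^2<4a$. If $a>2$, it also fails for all sufficiently large $\mu$.
\end{theorem}

The threshold applies to the total concentration parameter $\mu^2$, and not to $\mu^2/k$. Part (i) therefore includes models with so many instruments that $\mbE[F]$ is arbitrarily close to one. Part (ii) shows that the order $a$ of the threshold is correct. It also shows that the common choice $a=4$ does not dominate LIML with strong instruments. The proof gives $C=(180e^{200})^2$. I conjecture that $C=4$ suffices, but have proved this only for $k=a=1$.

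\begin{theorem}\label{thm admissible}
Let $k\geq1$.
(i) For every $\mu_0>0$, there is an estimator with finite moments of all orders that strictly dominates $\hat\beta_0$ at every strength $\mu\geq\mu_0$.
(ii) A real-valued estimator that dominates $\hat\beta_0$ at every strength $\mu>0$ equals $\hat\beta_0$ almost surely.
\end{theorem}

By part (ii), no other regularization can avoid a condition on instrument strength. Its proof uses the fact that LIML maximizes the likelihood averaged over the direction of $\pi$, as in Chamberlain (2007).

\section{Asymptotics for FRD designs and the selection of $\lambda$}\label{sec frd}

Let $Y_i$ be the outcome, $D_i$ the treatment and $X_i$ the running variable, with cutoff zero. For $W\in\{Y,D\}$, let $\tau_n^W$ be the jump in $\mbE[W_i|X_i=x]$ at zero, and let $\tau_n=\tau_n^Y/\tau_n^D$. Write $\hat\tau^W=\sum_i\omega_iW_i$ for the local-polynomial estimator of the jump, with degree $p$, kernel $K(\cdot)$ and bandwidth $h$. The conventional estimator is $\hat\tau=\hat\tau^Y/\hat\tau^D$.

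For the observations with $|X_i|\leq h$, let $K=\operatorname{diag}(K(X_i/h)/h)$ and $\tilde W=K^{1/2}W$. Let $Q$ be the residual-maker matrix for the $2(p+1)$ weighted side-specific polynomial regressors. Let $\Gamma$ be the weighted residual sum of squares from regressing $1\{X_i\geq0\}$ on a constant and the side-specific powers $X_i,\ldots,X_i^p$. The $\lambda$-class estimator and selection rule of Lane (2025) can be written as
\begin{equation}\label{eq lambda}
\hat\tau_\lambda=\frac{\Gamma\hat\tau^D\hat\tau^Y+(1-\lambda)\tilde D'Q\tilde Y}{\Gamma(\hat\tau^D)^2+(1-\lambda)\tilde D'Q\tilde D},
\qquad
1-\lambda^*=\min\left\{\frac{\Gamma\sum_i\omega_i^2}{\tr(QK)},1\right\}.
\end{equation}
With a fixed first-stage jump, $\hat\tau_{\lambda^*}$ and $\hat\tau$ are equivalent to first order. To distinguish them, I let the jump be of the same order as its standard error, following Feir et al.\ (2016).

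\begin{assum}\label{as frd}
(i) For each $n$ the sample is i.i.d. The density $f_X$ of $X_i$ does not depend on $n$, and is continuous and positive at zero. The kernel is symmetric, bounded, nonnegative, supported on $[-1,1]$ and positive on $(-1,1)$.

(ii) $h\to0$, $nh\to\infty$ and $nh^{2p+3}\to0$. On each side of zero, within a fixed neighborhood, the conditional means of $Y_i$ and $D_i$ have $(p+1)$-th derivatives bounded uniformly in $n$.

(iii) The covariance matrix of $(D_i,Y_i)$ given $X_i=x$ converges to $\Omega_\pm$ uniformly over $0<\pm x\leq h$, and $\Omega=\Omega_++\Omega_-$ is positive-definite. The conditional absolute central moments of some order above two are uniformly bounded.

(iv) $\tau_n\to\tau\in\mbR$ and $nh(\tau_n^D)^2/(V_K\Omega_{DD})\to\mu^2\in(0,\infty)$, where $V_K=\int_0^1K_*(t)^2dt/f_X(0)$ and $K_*$ is the boundary equivalent kernel of degree $p$.
\end{assum}

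Part (ii) makes smoothing bias negligible. Part (iii) allows non-normal errors whose variances and covariance jump at the cutoff.

\begin{theorem}\label{thm frd}
Let Assumption \ref{as frd} hold with $\mu^2\geq4$. Then, for every $c>0$, both limits below exist and
\[
\lim_{n\to\infty}\mbP\{|\hat\tau_{\lambda^*}-\tau_n|\leq c\}>\lim_{n\to\infty}\mbP\{|\hat\tau-\tau_n|\leq c\}.
\]
For every $\mu^2\in(0,4)$, the inequality is reversed for some $c$ and some sequence of designs satisfying Assumption \ref{as frd}.
\end{theorem}

Lane derives $\lambda^*$ from a bias expansion under a constant error covariance. Theorem \ref{thm frd} gives it a justification under every monotone loss and under heteroskedasticity. Replacing $1-\lambda^*$ by $a(1-\lambda^*)$ leads to $\hat\beta_a$ in the limit. By Theorem \ref{thm liml}(ii), any $a>1$ raises the strength required for dominance, and any $a>2$ forfeits dominance for large $\mu$.

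\section{Conclusion}

In the Gaussian model with one instrument, a researcher who believes that $\mbE[F]\geq5$, and whose loss increases with absolute error, should prefer Fuller's estimator to the conventional ratio. The same holds asymptotically for $\hat\tau_{\lambda^*}$ in FRD designs with negligible smoothing bias. The condition concerns the population first stage, and the theorems do not describe estimators selected by a pretest on $F$. The sharp threshold with several instruments remains open, as does an exact finite-sample version with estimated covariance.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W., Kunitomo, N., and Morimune, K. (1986). Comparing single-equation estimators in a simultaneous equation system. \emph{Econometric Theory}, 2:1--32.
\item Andrews, I. and Armstrong, T. B. (2017). Unbiased instrumental variables estimation under known first-stage sign. \emph{Quantitative Economics}, 8:479--503.
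\item Andrews, I. and Mikusheva, A. (2022). GMM is inadmissible under weak identification. arXiv:2204.12462.
\item Andrews, I. and Mikusheva, A. (2026). AI in econometric theory: an example. arXiv:2610.35831.
\item Chamberlain, G. (2007). Decision theory applied to an instrumental variables model. \emph{Econometrica}, 75:609--652.
\item Fan, J. and Gijbels, I. (1996). \emph{Local Polynomial Modelling and Its Applications}. Chapman and Hall.
\item Feir, D., Lemieux, T., and Marmer, V. (2016). Weak identification in fuzzy regression discontinuity designs. \emph{Journal of Business \& Economic Statistics}, 34:185--196.
\item Fuller, W. A. (1977). Some properties of a modification of the limited information estimator. \emph{Econometrica}, 45:939--953.
\item Hahn, J., Hausman, J., and Kuersteiner, G. (2004). Estimation with weak instruments: accuracy of higher-order bias and MSE approximations. \emph{Econometrics Journal}, 7:272--306.
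\item Hahn, J., Todd, P., and van der Klaauw, W. (2001). Identification and estimation of treatment effects with a regression-discontinuity design. \emph{Econometrica}, 69:201--209.
\item Hwang, J. T. (1985). Universal domination and stochastic domination: estimation simultaneously under a broad class of loss functions. \emph{Annals of Statistics}, 13:295--314.
\item Karlin, S. and Rubin, H. (1956). The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Annals of Mathematical Statistics}, 27:272--299.
\item Lane, S. (2025). The moment is here: a generalized class of estimators for fuzzy regression discontinuity designs. arXiv:2511.03424, version of November 2026.
\item Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica}, 71:1027--1048.
\item Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. \emph{Econometrica}, 65:557--586.
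\item Watson, G. N. (1944). \emph{A Treatise on the Theory of Bessel Functions}, 2nd edition. Cambridge University Press.
\item Zaman, A. (1981). Estimators without moments: the case of the reciprocal of a normal mean. \emph{Journal of Econometrics}, 15:289--298.
\end{list}}

\appendix

\section{Proofs}

Throughout, $Z$ is standard normal with density $\phi$ and distribution function $\Phi$. For $a>0$, let $J(x)=x+a/x$. For $s\geq2\sqrt a$, let $\ve(s)=(s-\sqrt{s^2-4a})/2$ be the smaller root of $J(x)=s$. The larger root is $s-\ve(s)=a/\ve(s)$.

Write $S-\ell I_2=ww'$, where the sign of $w=(x,y)'$ is chosen by an independent fair coin. Then
\[
\hat\beta_0=y/x,\qquad\hat\beta_a=xy/(x^2+a)=y/J(x).
\]
By Lemma \ref{lem density}, $w$ has an even density $f$ that is positive away from the origin. Define
\[
\Delta=\mbP\{|\hat\beta_a-\beta|\leq c\}-\mbP\{|\hat\beta_0-\beta|\leq c\}.
\]
By symmetry, take $\beta\geq0$. If $c\geq\beta$, the interval $[\beta-c,\beta+c]$ contains zero. Since $\hat\beta_a$ lies between zero and $\hat\beta_0$, it is in the interval whenever $\hat\beta_0$ is. The event $\{0<\hat\beta_a<\beta+c<\hat\beta_0\}$ has positive probability, so $\Delta>0$. In proving dominance, I may therefore assume $0<c<\beta$. Set
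\begin{gather*}
t_\pm=\beta\pm c,\quad \bar\rho=(1+\beta^2)^{-1/2},\quad \rho=\beta\bar\rho,\quad m=\mu/\bar\rho,\quad \gamma=c\rho^2/\beta\in(0,\rho^2),\\
r=\|w\|,\quad z=\bar\rho x+\rho y,\quad v=\rho x-\bar\rho y,\quad \zeta=z/\beta,\quad u=\zeta+v.
\end{gather*}
Here $(z,v)$ are orthonormal coordinates, $x=\rho u$ and $y-\beta x=-v/\bar\rho$. Substitution gives
\begin{equation}\label{eq errors}
\hat\beta_0-\beta=\frac c\gamma\left(\frac\zeta u-1\right),\qquad
\hat\beta_a-\beta=\frac{u^2+a}{u^2+a/\rho^2}\cdot\frac c\gamma\left(\frac{\zeta}{J(u)}-1\right).
\end{equation}
The first factor in the second expression lies in $(0,1)$. Both estimators are even in $w$, so each probability is twice an integral over $\{z>0\}$.

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Necessity follows from Theorem \ref{thm liml}(ii), proved below. For sufficiency, let $k=a=1$ and fix $0<c<\beta$. Then $w=\pm(\xi,\eta)'$, so $f\propto e^{-(z^2+v^2)/2}\cosh(mz)$. Given $z>0$, $u\sim N(\zeta,1)$ whatever the value of $\mu$. Let
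\begin{equation}\label{eq d}
d(\zeta)=\mbP\{|\hat\beta_1-\beta|\leq c\mid z=\beta\zeta\}-\mbP\{|\hat\beta_0-\beta|\leq c\mid z=\beta\zeta\},\qquad\zeta>0,
\end{equation}
so that $\Delta=\mbE_\mu[d(|\zeta|)]$. By Lemma \ref{lem crossing}, there is $\zeta_*>0$ with $d\leq0$ on $(0,\zeta_*)$ and $d\geq0$ on $(\zeta_*,\infty)$.

The likelihood ratio $\mathcal R$ of $|\zeta|$ at strength $\mu\geq2$, relative to strength $2$, is proportional to $\cosh(\mu\beta\zeta/\bar\rho)/\cosh(2\beta\zeta/\bar\rho)$. It is positive and nondecreasing on $(0,\infty)$. Hence $(\mathcal R-\mathcal R(\zeta_*))d\geq0$, and
\[
\mbE_\mu[d(|\zeta|)]=\mbE_2[\mathcal R(|\zeta|)d(|\zeta|)]\geq\mathcal R(\zeta_*)\,\mbE_2[d(|\zeta|)].
\]
The last expectation is strictly positive by Lemma \ref{lem boundary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm liml}]
Part (i): Let $0<a\leq1$, $\mu\geq180e^{200}\sqrt a$ and $0<c<\beta$. Define
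\[
\theta=\frac{\gamma}{1+\gamma},\qquad t_0=\beta-\frac{c}{1+2\gamma},\qquad R=\frac{5\sqrt a}{\bar\rho},\qquad f_*=\sup_{0<\|w\|\leq R}f(w).
\]
Then $\theta<1/2$, $\theta/\beta\leq c/(1+\beta^2)<1/2$, and $0<t_0-t_-=2c\gamma/(1+2\gamma)\leq2\beta\theta$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ and $\Delta_2$ are the differences between the probabilities that the two estimators assign to $[t_-,t_0]$ and $[t_0,t_+]$, respectively.

\emph{Step 1: the interval $[t_-,t_0]$.} Fix $t\in(0,\beta]$. The densities of $\hat\beta_0$ and $\hat\beta_a$ at $t$ are
\[
g_0(t)=2\int_0^\infty sf(s,ts)\,ds,\qquad g_a(t)=2\int_0^\infty J(x)f(x,tJ(x))\,dx.
\]
Let $a'=a\beta t/(1+\beta t)\leq a\rho^2$. For $x\geq\sqrt a$, define
\[
s_r(x)=\left(\frac{x^2+t^2J(x)^2}{1+t^2}\right)^{1/2},\qquad s_z(x)=x+\frac{a'}x,\qquad s(x)=\min\{s_r(x),s_z(x)\}.
\]
The point $w_1=(x,tJ(x))$ has the same $r$ as $(s_r,ts_r)$ and the same $z$ as $(s_z,ts_z)$. So both its $r$ and its $z$ are at least those of $w_0=(s(x),ts(x))$.

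If $s=s_r$, the radii of $w_0$ and $w_1$ agree. If $s=s_z$, their $z$-coordinates agree, and their $v$-coordinates are $v_0=\bar\rho s(\beta-t)\geq0$ and $v_0-a'/(\rho x)$. In both cases $\|w_1\|^2-\|w_0\|^2\leq(a'/(\rho x))^2\leq a/x^2\leq1$. Lemma \ref{lem density}(i) then gives
\[
J(x)f(w_1)\geq x(1+a/x^2)e^{-a/(2x^2)}f(w_0)\geq xf(w_0).
\]
Next, $s_rs_r'=x-t^2a^2/((1+t^2)x^3)$ and $s_zs_z'=x-a'^2/x^3$ both lie in $[0,x]$. Thus $s(x)$ is locally Lipschitz and nondecreasing, with $ss'\leq x$ almost everywhere. Also $s(\sqrt a)\leq2\sqrt a$ and $s(x)\to\infty$. A change of variables yields
\[
g_a(t)\geq2\int_{2\sqrt a}^\infty sf(s,ts)\,ds\geq g_0(t)-4af_*.
\]
Integrating over $[t_-,t_0]$ gives $\Delta_1\geq-8a\beta\theta f_*$.

\emph{Step 2: the interval $[t_0,t_+]$.} Fix $z>0$, let $\delta=\theta\zeta$, and write $f_z(v)$ for $f$ at coordinates $(z,v)$. Note that $\delta<z/2$. By \eqref{eq errors}, $\hat\beta_0\in[t_0,t_+]$ if and only if $|v|\leq\delta$, and $\hat\beta_a\in[t_0,t_+]$ whenever $|J(\zeta+v)-\zeta|\leq\delta$. Hence $\Delta_2\geq2\int_0^\infty N(z)dz$, where
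\[
N(z)=\int\big(1\{|J(\zeta+v)-\zeta|\leq\delta\}-1\{|v|\leq\delta\}\big)f_z(v)\,dv.
\]
If $\zeta<4\sqrt a$, all points with $|v|\leq\delta$ have $r\leq R$, so $N(z)\geq-2\theta\zeta f_*$. These $z$ contribute at least $-32a\beta\theta f_*$ to $2\int N$.

Now let $\zeta\geq4\sqrt a$. By Lemma \ref{lem density}(i), $f_z(v)/\phi(v)$ is a nondecreasing function of $|v|$. The difference of indicators is nonpositive for $|v|\leq\delta$ and nonnegative elsewhere. Therefore
\[
N(z)\geq\frac{f_z(\delta)}{\phi(\delta)}\big(\mbP\{|J(\zeta+Z)-\zeta|\leq\delta\}-\mbP\{|Z|\leq\delta\}\big),
\]
which is nonnegative by Lemma \ref{lem symmetric}. If moreover $2R\leq z\leq m/18$, then $\zeta-\delta\geq5\sqrt a$, and the point $(z,\delta)$ has radius in $[2R,m/9]$. Lemmas \ref{lem symmetric} and \ref{lem density}(ii) then give
\[
N(z)\geq f_z(\delta)\frac{a\theta}{5\zeta}\geq e^{-1/2}f_*\frac{a\beta\theta}{5z}.
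\]
Since $m/(36R)=\mu/(180\sqrt a)$, the two steps together yield
\[
\Delta\geq a\beta\theta f_*\left[\frac{2e^{-1/2}}5\log\frac{\mu}{180\sqrt a}-40\right]>0.
\]

Part (ii): Hold $\pi$, $\xi$ and $\eta-\beta\pi$ fixed, and let $\beta\to\infty$. Put $U=\pi'\xi/\mu\sim N(\mu,1)$. The largest eigenvalue of $S$ is $\beta^2\mu^2(1+o(1))$, and $\det S/\beta^2\to\mu^2(\|\xi\|^2-U^2)$. So $\ell\to\|\xi\|^2-U^2$, and almost surely
\[
\hat\beta_a/\beta\to\mu/J(U),\qquad\hat\beta_0/\beta\to\mu/U.
\]
Both limits have continuous distributions. With $c=\epsilon\beta$,
\[
\Delta\to\mbP\{|\mu/J(U)-1|\leq\epsilon\}-\mbP\{|\mu/U-1|\leq\epsilon\}.
\]
If $\mu<2\sqrt a$, the first probability is zero for small $\epsilon>0$, because $|J|\geq2\sqrt a$. The second is positive, so dominance fails. If $\mu>2\sqrt a$, put $\ve=\ve(\mu)$. The ratio of the densities of $J(U)$ and $U$ at $\mu$ is
\[
\frac{e^{-\ve^2/2}+(\ve^2/a)e^{-a^2/(2\ve^2)}}{1-\ve^2/a}=1+\left(\frac1a-\frac12\right)\ve^2+o(\ve^2)\qquad(\mu\to\infty).
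\]
For $a>2$ and large $\mu$ this is below one, so the limit of $\Delta$ is again negative for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm admissible}]
For part (i), apply Theorem \ref{thm liml}(i) with $a=\min\{1,\mu_0^2/C\}$. All moments exist because $|\hat\beta_a|\leq|\xi'\eta|/a$.

For part (ii), let $\tilde\beta$ dominate $\hat\beta_0$ at every strength. For $\beta\in\mbR$, let $e_\beta=(1,\beta)'/\sqrt{1+\beta^2}$. Average the inequality in Definition \ref{def dominance} over $\pi$ uniform on the sphere of radius $(1+\beta^2)^{-1/2}$. By \eqref{eq lr} with $m=1$,
\[
\mbE_0[1\{|\tilde\beta-\beta|\leq c\}M(e_\beta'Se_\beta)]\geq\mbE_0[1\{|\hat\beta_0-\beta|\leq c\}M(e_\beta'Se_\beta)],
\]
where $\mbE_0$ denotes expectation at $\pi=0$, and $M$ is strictly increasing and does not depend on $\beta$. Integrate over $\beta\in\mbR$, divide by $2c$ and let $c\to0$. As $M(e_\beta'Se_\beta)\leq\exp(\sqrt{\tr S})$, Tonelli's theorem and dominated convergence give
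\[
\mbE_0[M(e_{\tilde\beta}'Se_{\tilde\beta})]\geq\mbE_0[M(e_{\hat\beta_0}'Se_{\hat\beta_0})].
\]
Almost surely, $e_\beta'Se_\beta=\ell+(e_\beta'w)^2$ is uniquely maximized at $\beta=y/x=\hat\beta_0$. So $\tilde\beta=\hat\beta_0$ almost surely at $\pi=0$, and hence under every law in \eqref{eq model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm frd}]
The normalized local-polynomial moment matrices converge to positive-definite limits. This gives the standard equivalent-kernel properties (Fan and Gijbels, 1996, Chapter 3): $\max_i|\omega_i|=O_p((nh)^{-1})$, $\sum_i|\omega_i|=O_p(1)$, and $nh\sum\omega_i^2\overset p\to V_K$ when the sum runs over either side of the cutoff. The weights reproduce polynomials of degree $p$, so the conditional bias of each $\hat\tau^W$ is $O_p(h^{p+1})=o_p((nh)^{-1/2})$. Lyapunov's theorem, applied conditionally on the running variables, gives
\[
\sqrt{nh}\,(\hat\tau^D-\tau_n^D,\ \hat\tau^Y-\tau_n^Y)'\overset d\to N(0,\Sigma),\qquad\Sigma=V_K\Omega.
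\]

Next, $\tilde D'Q\tilde W$ is the kernel-weighted sum of products of the local-polynomial residuals of $D$ and $W$. Uniformly over the window, these residuals differ from $D_i-\mbE[D_i|X_i]$ and $W_i-\mbE[W_i|X_i]$ by $O_p(h^{p+1}+(nh)^{-1/2})$. With $c_K=f_X(0)\int_0^1K(t)dt$, the law of large numbers gives $\tilde D'Q\tilde W/n\overset p\to c_K\Omega_{DW}$ and $\tr(K)/n\overset p\to2c_K$. Since $I-Q$ is a projection of rank at most $2(p+1)$, $\tr(QK)=\tr(K)+O(1/h)$. Therefore
\[
\hat\Sigma_{DW}:=nh\sum_i\omega_i^2\cdot\frac{\tilde D'Q\tilde W}{\tr(QK)}\overset p\to2V_K\cdot\frac{\Omega_{DW}}2=\Sigma_{DW}.
\]
As $\Gamma\leq\tr(K)$, the truncation at one in \eqref{eq lambda} is inactive with probability tending to one. In that case
\[
\hat\tau_{\lambda^*}=\frac{nh\,\hat\tau^D\hat\tau^Y+\hat\Sigma_{DY}}{nh(\hat\tau^D)^2+\hat\Sigma_{DD}}.
\]
Changing the signs of both estimated jumps affects neither estimator, so the sign of $\tau_n^D$ is immaterial. By \eqref{eq original} and the continuous mapping theorem,
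\[
(\hat\tau_{\lambda^*}-\tau_n,\ \hat\tau-\tau_n)\overset d\to\sigma(\hat\beta_1-\beta,\ \hat\beta_0-\beta)
\]
in model \eqref{eq model} with $k=1$, strength $\mu$ and $\beta=(\tau-\tau_*)/\sigma$. The limits have continuous marginal distributions, so Theorem \ref{thm sharp} proves the first claim.

For the second claim, it suffices to show that every $(\mu,\beta)$ can occur. Let $\tau_n^D=\mu(V_K/(2nh))^{1/2}$ and, for large $n$, let $\mbP\{D_i=1|X_i\}=1/2+\tau_n^D1\{X_i\geq0\}$. Set $Y_i=\tau D_i-2\beta(D_i-\mbE[D_i|X_i])+Z_i$, with $Z_i$ standard normal and independent of $(X_i,D_i)$. Assumption \ref{as frd} holds, with $\tau_*=\tau-2\beta$ and $\sigma=2$.
\end{proof}

\section{Supporting lemmas}

\begin{lem}\label{lem density}
For every $k\geq1$, $w$ has a density $f$ that depends only on $(r,|z|)$ and is positive for $w\neq0$. Further:
(i) $e^{r^2/2}f$ is nondecreasing in both $r$ and $|z|$;
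(ii) if $0<2\|w_0\|\leq\|w_1\|\leq m/9$ and the coordinates of $w_1$ satisfy $|v_1|\leq|z_1|/2$, then $f(w_1)\geq e^{-1/2}f(w_0)$.
\end{lem}

\begin{proof}
Let $M(s)={}_0F_1(;k/2;m^2s/4)$, the average of $\exp(m\sqrt s\,\upsilon_1)$ over unit vectors $\upsilon\in\mbR^k$. The likelihood ratio of \eqref{eq model} relative to $\pi=0$, averaged over the direction of $\pi$, is
\begin{equation}\label{eq lr}
e^{-m^2/2}M(e_\beta'Se_\beta)=e^{-m^2/2}M(\ell+z^2),\qquad e_\beta=(\bar\rho,\rho)'.
\end{equation}
The law of $S$ does not depend on that direction. For $k=1$ this gives $f\propto e^{-r^2/2}M(z^2)$. For $k\geq2$, the central Wishart density is proportional to $(\det S)^{(k-3)/2}e^{-\tr S/2}$, and $dS\propto r^2d\ell\,dw$. Hence
\begin{equation}\label{eq f}
f(w)\propto r^2e^{-r^2/2}\int_0^\infty[\ell(\ell+r^2)]^{(k-3)/2}e^{-\ell}M(\ell+z^2)\,d\ell.
\end{equation}
Both $M$ and $r\mapsto r^2(\ell+r^2)^{(k-3)/2}$ are increasing, which proves (i).

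For (ii), regard $f$ as a function of $q=r^2$ and $j=z^2-v^2\in[-q,q]$. For $k\geq2$, substitute $T=2\ell+q=(q^2+b^2)^{1/2}$ in \eqref{eq f} to get
\[
f\propto q\int_0^\infty b^{k-2}T^{-1}e^{-T/2}M\Big(\frac{T+j}2\Big)db.
\]
Let $\langle\cdot\rangle$ denote the average with respect to the normalized integrand, and let $\kappa=(M'/M)((T+j)/2)>0$. Differentiating and using $T\geq q$,
\begin{equation}\label{eq gradient}
\partial_j\log f=\frac{\langle\kappa\rangle}2,\qquad
\partial_q\log f=\frac1q+\Big\langle\frac qT\Big(\frac\kappa2-\frac12-\frac1T\Big)\Big\rangle\geq-\frac12\Big\langle\frac qT\Big\rangle.
\end{equation}
The first identity and the final bound also hold for $k=1$, with $T\equiv q$. I claim that
\begin{equation}\label{eq claim}
\langle q/T\rangle\leq\langle\kappa\rangle/3\qquad\text{for }1\leq q\leq m^2/81.
\end{equation}

The function $M$ solves $4sM''+2kM'=m^2M$. It is log-concave, because $M(s)=\prod_i(1+m^2s/x_i^2)$, where the $x_i$ are the positive zeros of the Bessel function of order $k/2-1$ (Watson, 1944, \S15.41). Thus $M''/M\leq(M'/M)^2$. Since $(T+j)/2\leq T$, it follows that $m^2\leq4T\kappa^2+2k\kappa$. Use this when $\kappa<4$, and $q/T\leq1$ when $\kappa\geq4$, to obtain
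\[
\frac qT\leq\frac\kappa4+\frac{k\kappa}{36T}.
\]
It remains to show $\langle k\kappa/T\rangle\leq3\langle\kappa\rangle$. For $k\leq3$ this holds because $T\geq q\geq1$. For $k\geq4$, the distribution of $T$ reweighted by $\kappa$ has density proportional to
\[
T^{k-3}e^{-T/2}\cdot(1-q^2/T^2)^{(k-3)/2}M'((T+j)/2)\,1\{T>q\}.
\]
This is a $\chi^2_{2k-4}$ density multiplied by a nondecreasing function. So its mean of $k/T$ is at most $k/(2k-6)\leq2$. This proves \eqref{eq claim}.

By (i), rotating $w_0$ onto the $z$-axis cannot decrease $f$, so assume $j_0=q_0$. Since $j_1\geq q_1/2$ and $q_0\leq q_1/4$, the segment from $(q_0,j_0)$ to $(q_1,j_1)$ has slope $dj/dq\geq1/3$. By \eqref{eq gradient} and \eqref{eq claim}, the derivative of $\log f$ with respect to $q$ along this segment is nonnegative where $q\geq1$. It is at least $-1/2$ where $q<1$. Integrating proves (ii).
\end{proof}

\begin{lem}\label{lem shift}
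For $b\in\mbR$ and $L\geq0$, $\mbP\{|Z+b|\leq L\}\geq\mbP\{|Z|\leq Le^{-b^2/2}\}$.
\end{lem}

\begin{proof}
The ratio of the densities of $|Z+b|$ and $e^{b^2/2}|Z|$ at $s\geq0$ is $\cosh(bs)\exp(-(1-e^{-b^2})s^2/2)$. Its logarithm is concave in $s^2$ and vanishes at zero. So the ratio is at least one on an initial interval and below one afterwards. The difference of the distribution functions therefore rises from zero and then falls to zero, and is never negative.
\end{proof}

\begin{lem}\label{lem symmetric}
Let $0<a\leq1$, $0<\delta\leq\zeta/2$ and $\zeta-\delta\geq2\sqrt a$. Then
\[
\mbP\{|J(\zeta+Z)-\zeta|\leq\delta\}-\mbP\{|Z|\leq\delta\}\geq0.
\]
If $\zeta-\delta\geq4\sqrt a$, the left-hand side is at least $a\delta\phi(\delta)/(5\zeta^2)$.
\end{lem}

\begin{proof}
Let $A=\zeta-\delta$, $B=\zeta+\delta\leq3A$, $\ve_A=\ve(A)$ and $\ve_B=\ve(B)$. The set $J^{-1}([A,B])$ contains $[A-\ve_A,B-\ve_B]$. This interval has center $\zeta-b$, where $b=(\ve_A+\ve_B)/2$. Its half-length $L$ satisfies $\delta=L(1-\ve_A\ve_B/a)$, by the identity $J(x')-J(x)=(x'-x)(1-a/(xx'))$. By Lemma \ref{lem shift}, the first probability is at least $\mbP\{|Z|\leq Le^{-b^2/2}\}$, and
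\begin{equation}\label{eq slack}
Le^{-b^2/2}-\delta\geq L\left(\ve_A\ve_B/a-b^2/2\right).
\end{equation}
Write $A=2\sqrt a\cosh\alpha$ and $B=2\sqrt a\cosh\alpha'$ with $0\leq\alpha<\alpha'$. Then $\ve_A=\sqrt ae^{-\alpha}$, $\ve_B=\sqrt ae^{-\alpha'}$ and $\cosh(\alpha'-\alpha)\leq\cosh\alpha'/\cosh\alpha\leq3$. Hence
\[
b^2=\ve_A\ve_B(1+\cosh(\alpha'-\alpha))/2\leq2\ve_A\ve_B,
\]
and \eqref{eq slack} is nonnegative.

If $A\geq4\sqrt a$, then $1\leq\ve_A/\ve_B=(B-\ve_B)/(A-\ve_A)\leq4$, so $b^2\leq(25/16)\ve_A\ve_B$. Also $L\geq\delta$ and $\ve_A\ve_B\geq a^2/(AB)\geq a^2/\zeta^2$. So \eqref{eq slack} is at least $(7/32)a\delta/\zeta^2$, which exceeds $\iota=a\delta/(5\zeta^2)$. Finally, $\delta\iota\leq1/20$ and $\iota\leq1/40$ give $\mbP\{\delta<|Z|\leq\delta+\iota\}\geq2\iota\phi(\delta+\iota)\geq\iota\phi(\delta)$.
\end{proof}

\begin{lem}\label{lem harmonic}
Let $a=1$, $\zeta\geq2$ and $U\sim N(\zeta,1)$.
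(i) The density of $J(U)$ is at least that of $U$ on $(-\infty,-2)\cup(\zeta,\infty)$.
(ii) For $\gamma\in(0,1)$, $A=\zeta/(1+\gamma)$ and $B=\zeta/(1-\gamma)$, $\mbP\{J(U)\in[A,B]\}\geq\mbP\{U\in[A,B]\}$.
\end{lem}

\begin{proof}
Part (i): For $s>\zeta$ and $\ve=\ve(s)$, the root $s-\ve$ alone contributes the density
\[
\frac{\phi(s-\zeta-\ve)}{1-\ve^2}\geq\frac{e^{-\ve^2/2}}{1-\ve^2}\,\phi(s-\zeta)\geq\phi(s-\zeta).
\]
For $s<-2$, the root $s+\ve(|s|)$ is closer to $\zeta$ than $s$ is, and $0<J'<1$ there.

Part (ii): Note that $(A+B)/2\geq\zeta$ and $A>\zeta/2$. If $A\geq2$, apply Lemma \ref{lem symmetric} on $[A,2\zeta-A]$ and part (i) on $(2\zeta-A,B]$.

Suppose $A<2$. Then $J^{-1}([A,B])$ is the interval with center $B/2$ and half-length $L=(B^2/4-1)^{1/2}\geq(B^2-\zeta^2)^{1/2}/2$. The half-length of $[A,B]$ is $L_0=B\gamma/(1+\gamma)$. Thus
\[
\frac{L^2}{L_0^2}\geq H(\gamma):=\frac1{2\gamma}+\frac34-\frac{\gamma^2}4,
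\]
where $H$ is decreasing and $H(1)=1$. If $\gamma\geq1/2$, then $\zeta\leq B/2\leq(A+B)/2$. The first interval is then longer than $[A,B]$ and centered closer to $\zeta$, which proves the claim. If $\gamma<1/2$, then $\zeta<2(1+\gamma)$ gives
\[
0<b:=\zeta-\frac B2=\frac{\zeta(1-2\gamma)}{2(1-\gamma)}<1-\frac{2\gamma^2}{1-\gamma}.
\]
On $(0,1/4]$, $[1/4,1/3]$ and $[1/3,1/2)$, respectively, $b$ is at most $1$, $5/6$ and $2/3$, so $e^{b^2}$ is below $2.72$, $2.01$ and $1.57$. On the same intervals $H$ exceeds $2.73$, $2.22$ and $1.68$. Hence $Le^{-b^2/2}\geq L_0$, and Lemma \ref{lem shift} gives $\mbP\{J(U)\in[A,B]\}\geq\mbP\{|Z|\leq L_0\}\geq\mbP\{U\in[A,B]\}$.
\end{proof}

\begin{lem}\label{lem crossing}
Let $k=a=1$ and $0<c<\beta$. There is $\zeta_*\in(0,2]$ such that the function $d$ in \eqref{eq d} is nonpositive on $(0,\zeta_*)$ and nonnegative on $(\zeta_*,\infty)$.
\end{lem}

\begin{proof}
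Let $A=\zeta/(1+\gamma)$ and $B=\zeta/(1-\gamma)$. By \eqref{eq errors}, $|\hat\beta_0-\beta|\leq c$ if and only if $u\in[A,B]$, and $|\hat\beta_1-\beta|\leq c$ whenever $J(u)\in[A,B]$. Lemma \ref{lem harmonic}(ii) gives $d\geq0$ on $[2,\infty)$.

For $\zeta<2$, $u^2-\zeta u+1>0$ for all $u$. So $|\hat\beta_1-\beta|\leq c$ is equivalent to $u^2-\zeta u+1\leq\gamma(u^2+\rho^{-2})$, that is, to
\[
u^2-Bu+\bar a\leq0,\qquad \bar a=\frac{1-\gamma/\rho^2}{1-\gamma}\in(0,1).
\]
In particular, $d$ is continuous on $(0,2)$. It is negative when $B^2\leq4\bar a$, and hence near zero. It suffices to show that $d'>0$ at any zero in $(0,2)$, since $d$ then has at most one zero there and is positive after it.

At such a zero, $B^2>4\bar a$ and the event above is $u\in[\bar\ve,B-\bar\ve]$, where $\bar\ve(B-\bar\ve)=\bar a$ and $0<\bar\ve<\sqrt{\bar a}$. Also $\bar\ve<A$, since otherwise this interval is a proper subinterval of $[A,B]$. Put
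\[
l_0=\zeta-A,\quad l_1=\zeta-\bar\ve,\quad r_0=B-\zeta,\quad r_1=r_0-\bar\ve,
\]
so that $d=\Phi(l_1)-\Phi(l_0)-\Phi(r_0)+\Phi(r_1)$. With primes denoting derivatives in $\zeta$, $\zeta\bar\ve'=-B\bar\ve/(B-2\bar\ve)$. Hence $\zeta l_0'=l_0$, $\zeta r_0'=r_0$, $\zeta l_1'=l_1+E$ and $\zeta r_1'=r_1+E$, where
\[
E=\bar\ve+\frac{B\bar\ve}{B-2\bar\ve}=\frac{2\bar\ve}{1-\bar\ve^2/\bar a}\geq\frac{2\bar\ve}{1-\bar\ve^2}.
\]
Let $\Psi(s)=\Phi(s)+s\phi(s)$, which has derivative $(2-s^2)\phi(s)$. Then
\[
\zeta d'+d=[\Psi(l_1)-\Psi(l_0)]+[E\phi(r_1)-\Psi(r_0)+\Psi(r_1)]+E\phi(l_1).
\]
For the first bracket, $0<l_0<1$ and $l_0<l_1<2$. The function $\Psi$ increases on $[0,\sqrt2]$ and decreases afterwards, and $\Psi(2)>1.085>1.084>\Psi(1)$. So this bracket is nonnegative. For the second, $r_1>-\bar\ve$ implies $\max_{[r_1,r_0]}\phi\leq e^{\bar\ve^2/2}\phi(r_1)$. Therefore
\[
\Psi(r_0)-\Psi(r_1)\leq2\bar\ve e^{\bar\ve^2/2}\phi(r_1)\leq E\phi(r_1).
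\]
Thus $\zeta d'\geq E\phi(l_1)>0$ at a zero of $d$.
\end{proof}

\begin{lem}\label{lem boundary}
Let $k=a=1$, $\mu=2$ and $0<c<\beta$. Then $\Delta>0$.
\end{lem}

\begin{proof}
By symmetry take $\pi=2$. Here $\hat\beta_0=\eta/\xi$ and $\hat\beta_1=\eta/J(\xi)$. For $s\neq0$, let
\[
\psi(s)=\mbP\{|\eta/s-\beta|\leq c\}=\mbP\{|Z+\beta(2-s)|\leq c|s|\}.
\]
By independence, $\Delta=\int\psi g$, where $g$ is the density of $J(\xi)$ minus that of $\xi$. On $(-2,2)$, $g(s)=-\phi(s-2)$. Elsewhere $g\geq0$ by Lemma \ref{lem harmonic}(i). Since $\psi(-s)\leq\psi(s)$ for $s>0$,
\begin{equation}\label{eq gainloss}
\Delta\geq\int_0^\infty\psi(2+\delta)g(2+\delta)\,d\delta-\int_0^2\psi(2-\delta)[\phi(\delta)+\phi(4-\delta)]\,d\delta.
\end{equation}

\emph{Step 1: eliminating $\beta$ and $c$.} Define $\mathcal W(\delta)=\mbP\{t_-\delta-2c\leq Z\leq t_-\delta+2c\}$ for $\delta\geq0$. This function decreases continuously to zero, so $\mathcal W(\delta)=\nu((\delta,\infty))$ for a finite nonzero measure $\nu$ on $(0,\infty)$. From the definition of $\psi$,
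\begin{align*}
\psi(2+\delta)&=\mbP\{t_-\delta-2c\leq Z\leq t_+\delta+2c\}\geq\mathcal W(\delta),&&\delta>0,\\
\psi(2-\delta)&=\mbP\{t_+\delta-2c\leq Z\leq t_-\delta+2c\},&&0<\delta<2.
\end{align*}
Suppose $t_+\delta\geq2c$. The interval in the second line then lies in $[0,\infty)$, and is the rightmost fraction $1-\delta/2$ of the interval defining $\mathcal W(\delta)$. The latter has a positive center, so the average of $\phi$ over this portion is at most its average over the whole. Hence $\psi(2-\delta)\leq(1-\delta/2)\mathcal W(\delta)$.

Suppose instead $t_+\delta<2c=t_+-t_-$. Then $\delta<1$ and $t_+/t_->1/(1-\delta)$, so $\psi(2-\delta)\leq\mathcal W(\delta t_+/t_-)\leq\mathcal W(\delta/(1-\delta))$.

For $s>0$, define
\[
\chi_s(\delta)=
\begin{cases}
1,&0<\delta<s/(1+s),\\
1-\delta/2,&s/(1+s)\leq\delta<\min\{s,2\},\\
0,&\text{otherwise}.
\end{cases}
\]
In both cases $\psi(2-\delta)\leq\int\chi_s(\delta)\nu(ds)$. Substituting in \eqref{eq gainloss} gives $\Delta\geq\int[G(s)-\Lambda(s)]\nu(ds)$, where
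\[
G(s)=\int_0^sg(2+\delta)\,d\delta,\qquad\Lambda(s)=\int_0^2\chi_s(\delta)[\phi(\delta)+\phi(4-\delta)]\,d\delta.
\]
Both functions are nondecreasing, and neither depends on $\beta$ or $c$.

\emph{Step 2: $G(s)>\Lambda(s)$ for all $s>0$.} With $\ve=\ve(2+s)$,
\[
G(s)=\Phi(1/\ve-2)-\Phi(\ve-2)-\Phi(s)+\tfrac12.
\]
If $s\leq1/6$, the interval $[\ve,1/\ve]$ lies in $[2/3,3/2]$ and has length $\sqrt{s^2+4s}\geq2\sqrt s$. Since $\phi(4/3)>0.164$ and $\phi(0)+\phi(23/6)<0.4$,
\[
G(s)\geq0.328\sqrt s-0.4s>0.4s\geq\Lambda(s),
\]
where the middle inequality uses $\sqrt s<0.41$.

For any $s$, the term $\phi(4-\delta)$ contributes at most $\Phi(-3)+[\phi(2)-2\Phi(-2)]/2<0.006$ to $\Lambda(s)$, as is seen by splitting the integral at $\delta=1$. So, with $\bar s=\min\{s,2\}$,
\[
\Lambda(s)\leq\bar\Lambda(s):=\Phi(\bar s)-\tfrac12-\tfrac12\left[\phi\Big(\frac s{1+s}\Big)-\phi(\bar s)\right]+0.006.
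\]
Evaluating these two closed forms gives the following bounds.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$s_0$&$1/6$&0.35&0.55&0.75&0.95&1.25&2\\
$s_1$&0.35&0.55&0.75&0.95&1.25&2&$\infty$\\
\midrule
$G(s_0)$ is above&0.151&0.205&0.252&0.293&0.329&0.374&0.439\\
$\bar\Lambda(s_1)$ is below&0.138&0.200&0.249&0.285&0.321&0.351&0.390\\
\bottomrule
\end{tabular}
\end{center}
By monotonicity, $G(s)\geq G(s_0)>\bar\Lambda(s_1)\geq\Lambda(s)$ on each interval $[s_0,s_1)$. These intervals cover $[1/6,\infty)$. Thus $G>\Lambda$ on $(0,\infty)$, and $\Delta>0$.
\end{proof}

\end{document}
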